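# The constant term in joint source–channel coding of a Gaussian source over block erasure channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood (2026) determined the information balance for sending a Gaussian source over an erasure channel with $m$-bit blocks, up to an unidentified $O(1)$ remainder. We compute this remainder. Our necessary and sufficient conditions have the same explicit constant when at most $2^m$ blocks are subject to random erasure. For every other channel the two constants differ by an explicit amount of order $m2^{-m}$, and we prove that a positive penalty does occur on stationary noisy channels. In particular, we obtain the exact constant term of Gaussian lossy compression. The main tool is a Poisson covering bound: in high dimension, spherical caps of a fixed acute angle and total measure $\lambda$ cover at most $1-e^{-\lambda}+o(1)$ of the sphere.

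## 1. Setting and results

Logarithms are natural and $\gamma$ is Euler's constant. We write $\phi$, $\Phi$ and $Q=1-\Phi$ for the standard normal density, distribution function and tail.

After scaling, the source is $S\sim N(0,I_k)$ and the distortion level is $\delta=d/\sigma^2\in(0,1)$. An encoder maps $S$ to $n$ symbols from an alphabet $\mathcal X$ of size $q=2^m$. The decoder sees a random set $\mathcal J\subseteq[n]$ of unerased positions, independent of $S$, and the symbols in those positions. It outputs $\hat S$, and an error occurs if $|S-\hat S|^2>k\delta$.

An *$\epsilon$-code* has error probability at most $\epsilon$, and $\epsilon^*$ is the infimum of the error probability over all codes. Randomized codes reduce to deterministic ones by fixing the best seed.

Put $h=\log q$, $J=|\mathcal J|$, $R=\frac12\log(1/\delta)$ and $z=Q^{-1}(\epsilon)$. When positions are erased independently with probabilities $p_1,\dots,p_n$, put
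$$\mu=h\sum_i(1-p_i),\qquad s^2=\frac k2+h^2\sum_ip_i(1-p_i),\qquad T=-\frac k2+h^3\sum_ip_i(1-p_i)(1-2p_i).$$

### Previous results

The second-order terms are due to Ingber and Kochman [4] and to Kostina and Verdú [2, 3]. The best result I know for this problem is that of Mahmood [1, Theorems 2 and 4]. For large $k$, uniformly in $n$ and $(p_i)$, the condition
$$\mu-kR\ \ge\ sz+\tfrac12\log k\pm C(\delta,\epsilon,m)$$
is sufficient for an $\epsilon$-code with the plus sign and necessary with the minus sign. The constant is not identified, and $\epsilon^*$ is determined only to within $O(k^{-1/2})$.

Even for a noiseless channel, this is the sharpest expansion I know. Tan [5] later proved the analogous $\frac12\log k+O(1)$ term for lossy compression of discrete sources.

### New results

Define the balance
$$\mathcal B=\mu-kR-sz-\tfrac12\log k-c_*,\qquad c_*=\tfrac12\log\bigl(2\pi\delta(1-\delta)\bigr)-\tfrac12-\gamma+\frac{T}{6s^2}(z^2-1).$$
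Call a position *uncertain* if its erasure probability lies strictly between $0$ and $1$. Put $\kappa=0$ if at most $2^m$ positions are uncertain. Otherwise put
$$\kappa=\kappa_m:=\min\Bigl\{\gamma,\ \frac{q\log q}{(q-1)^2}\Bigr\}.$$

**Theorem 1.** *Fix $\delta,\epsilon\in(0,1)$. There is $C=C(\delta,\epsilon)$ such that the following holds for all $k\ge2$, $m$, $n$ and $p_1,\dots,p_n\in[0,1]$ with*
$$r_{k,m}:=C\sqrt{m/k}\,\bigl(m^2+\log^3k\bigr)\le1 .$$
*(a) If an $\epsilon$-code exists, then $\mathcal B\ge-r_{k,m}$.*

*(b) If $\mathcal B\ge\kappa+r_{k,m}$, then an $\epsilon$-code exists.*

For $m=o(k^{1/5})$ the threshold is therefore determined to within $o(1)$ in each of three cases: $n\le 2^m$, the channel is noiseless, or $m\to\infty$ at any rate. For fixed $m$ the remaining window has width $\kappa_m$. We have $\kappa_8<0.022$, and $\kappa_{100}<10^{-28}$ for the block size used in the example of [1].

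The next theorem has no restriction on $m$ and allows erasures with memory. Let $\Upsilon=|S|^2/k$, and let $E$ be an independent unit exponential variable. Put
$$a(\upsilon)=\frac{(\delta/\upsilon)^{k/2}}{\sqrt{2\pi k\delta(1-\delta)}},\qquad W=\log E-\log a(\Upsilon),\qquad \epsilon_0=\mathbb P(W>hJ)=\mathbb E\,e^{-q^Ja(\Upsilon)}.$$

**Theorem 2.** *There is $C=C(\delta)$ such that for all $k\ge2$, all $m,n$ and every law of $\mathcal J$,*
$$\epsilon_0-\frac{C\log^3k}{k}\ \le\ \epsilon^*\ \le\ \epsilon_0+\frac{\kappa}{\sqrt{\pi k}}+\frac{C\log^3k}{k}.$$

**Corollary 3.** *Let $M^*$ be the least number of balls of radius $\sqrt{k\delta}$ whose union contains $S$ with probability at least $1-\epsilon$. Then*
$$\log M^*=kR+z\sqrt{\frac k2}+\frac12\log\bigl(2\pi k\delta(1-\delta)\bigr)-\gamma-\frac{z^2+2}{6}+O\Bigl(\frac{\log^3k}{\sqrt k}\Bigr).$$

A fixed alphabet does incur a penalty on noisy channels.

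**Theorem 4.** *Fix $\delta,\epsilon,m$ and $p\in(0,1)$, and let all $p_i=p$. There is $\kappa'>0$ such that, for all large $k$ and all $n$, the existence of an $\epsilon$-code implies $\mathcal B\ge\kappa'$.*

I do not determine the exact size of this penalty within $(0,\kappa_m]$.

### Method and credit

Fix the source energy and the erasure pattern. Let $\lambda$ be the number of decoder outputs times the largest fraction of the source sphere that one output can cover. The cap converse of [1] bounds the conditional error below by $(1-\lambda)_+$. The scheme of [1] attains at best about $1/(1+\lambda)$. We replace both by $e^{-\lambda}$, up to the penalty $\kappa$.

As functions of $\log\lambda$, these three expressions are the tails of variables with means $-1$, $0$ and $-\gamma$ respectively. So a sharper evaluation of the old bounds would still leave a gap of at least one nat. Both bounds have to be replaced.

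The covering question behind our converse goes back to Erdős, Few and Rogers [6]. Hoehner and Kur [7] used Šidák's inequality [8] to prove the bound $1-e^{-1}+o(1)$ for $e^{o(\sqrt k)}$ caps of total measure one, arranged in antipodal pairs. We need exponentially many caps and no symmetry.

Lemma 5 removes the symmetry. For equal thresholds, a sharp inequality of this kind is due to Mulgund [9], who also argues at a minimizer. We handle exponentially many caps by a local Gaussian perturbation. This step was suggested by the fact that point processes invariant under independent motions tend to be mixed Poisson [10].

The reduction from balls to caps follows [1, 11]. The first-covering-index encoder and smallest-consistent-index decoder follow [1]. Random thresholds are used as in [1, 12].

**Conventions.** We write $\ell=\log k$ and $\eta=\ell^3/\sqrt k$. We assume throughout that $k$ is large; small $k$ is covered by enlarging constants. Constants $C$ may change from line to line. They depend only on $\delta$ in Section 4, and only on $\delta,\epsilon$ in Section 5.

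## 2. A one-sided Šidák inequality

**Lemma 5.** *There is an absolute constant $C_0$ with the following property. If $(Y_1,\dots,Y_M)$ is a centered Gaussian vector with unit variances and $t_i\ge t_0\ge2$ for all $i$, then*
$$\mathbb P(Y_i\le t_i\text{ for all }i)\ \ge\ \exp\Bigl(-\bigl(1+C_0e^{-t_0^2/4}\bigr)\sum_iQ(t_i)\Bigr).$$

*Proof.* **Step 1: one dimension.** Let $t\ge2$. Let $f=\phi g$ be a probability density on $(-\infty,t]$ with mean at most $0$, where $g$ is positive, continuous and log-concave. We claim that
$$w:=f(t)<\bigl(1+C_0e^{-t^2/4}\bigr)\phi(t).\tag{1}$$

The function $\psi=\phi/\Phi$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$. The function $b+\psi(b)$ is increasing, because its derivative is the variance of a standard normal conditioned to be at most $b$.

Choose $b$ with $\psi(b)=w$, and put $f_*(y)=\phi(y-t+b)/\Phi(b)$ for $y\le t$. This is a probability density with mean $t-b-w$.

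The ratio $f/f_*$ is log-concave and equals $1$ at $t$. Hence $\{f\ge f_*\}$ is an interval with right endpoint $t$. If this interval is unbounded, then $f=f_*$. If it has left endpoint $y_0$, then $(y-y_0)(f-f_*)\ge0$ everywhere. In both cases the mean of $f$ is at least that of $f_*$, so $b+w\ge t$.

Since $1+\psi(1)<2$, this forces $b>1$ and $w<1$. Thus $b\ge t-w\ge t-1$, and
$$w\le2\phi(t-1),\qquad w\le\frac{\phi(t-w)}{\Phi(t-1)}\le\frac{\phi(t)e^{tw}}{\Phi(t-1)}.$$
Both $t\phi(t-1)$ and $Q(t-1)$ are $O(e^{-t^2/4})$. This proves (1).

**Step 2: minimization.** We may assume that the covariance $\Sigma$ is nonsingular. Otherwise, replace it by $(1-\theta)\Sigma+\theta I$ and let $\theta\downarrow0$; the inequality passes to the limit because the event is closed.

Put $A=1+C_0e^{-t_0^2/4}$ and $F(t)=\mathbb P(Y\le t)$. The function
$$\log F(t)+A\sum_iQ(t_i)$$
is continuous on the compact set $[t_0,\infty]^M$ and vanishes at $(\infty,\dots,\infty)$. It suffices to show that a minimizer $t$ has no finite coordinate.

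Suppose it has one, and delete all coordinates with $t_i=\infty$. Each remaining $t_i$ can be increased, so minimality gives
$$w_i:=\partial_i\log F(t)\ge A\phi(t_i)>0.$$
The density $p$ of $Y$ satisfies $\nabla p(y)=-\Sigma^{-1}y\,p(y)$. Integrating over $\{y\le t\}$ gives
$$\mathbb E[Y\mid Y\le t]=-\Sigma w .$$
The inner product of this vector with $w$ is negative. Hence some $Y_i$ has negative conditional mean.

The conditional density of this $Y_i$ on $(-\infty,t_i]$ is $\phi g$, where
$$g(y)=\mathbb P(Y_l\le t_l\text{ for all }l\ne i\mid Y_i=y)/F(t).$$
The function $g$ is log-concave, since marginals of log-concave functions are log-concave (Prékopa [13]). The value of $\phi g$ at $t_i$ is $w_i$. By (1), $w_i<A\phi(t_i)$, a contradiction. ∎

## 3. The Poisson covering bound

Let $\nu$ be the uniform probability measure on the unit sphere of $\mathbb R^k$. Let $L(c)$ be the measure of the cap $\{x:\langle x,u\rangle\ge c\}$, where $|u|=1$. Then
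$$L(c)=A_k\int_c^1(1-x^2)^{(k-3)/2}\,dx,\qquad A_k=\sqrt{k/2\pi}\,\bigl(1+O(1/k)\bigr).$$
In this section $c$ ranges over a fixed compact subset of $(0,1)$, on which the constants depend. One integration by parts gives
$$L(c)=\frac{(1-c^2)^{(k-1)/2}}{c\sqrt{2\pi k}}\bigl(1+O(1/k)\bigr).\tag{2}$$
Thus $-(\log L)'(c)$ is of order $k$. Since $L$ is log-concave, for all $y\ge0$ we have
$$L(c-y)\le L(c)e^{Cky},\qquad L(c+y)\le L(c)e^{-ky/C}.\tag{3}$$

**Proposition 6.** *Let $u_1,\dots,u_M$ be any unit vectors, and let $\lambda=ML(c)$. Then*
$$\nu\{x:\langle x,u_i\rangle<c\text{ for all }i\}\ \ge\ e^{-(1+C\eta)\lambda}-1/k .$$

*Proof.* We may assume $\lambda\le\ell$, since otherwise the right side is negative.

Let $B\sim\nu$. Given $B$, let $G$ be a standard Gaussian vector in $B^\perp$. Put
$$\tau=\ell/k,\qquad X=B+\tau G,\qquad \varrho^2=1+\tau^2(k-1-\ell\sqrt k).$$
By rotation invariance, $X/|X|$ has law $\nu$ and is independent of $|X|$. Also $|X|^2=1+\tau^2|G|^2$, where $|G|^2\sim\chi^2_{k-1}$. The Chernoff bound gives $\mathbb P(|X|\le\varrho)\le e^{-\ell^2/4}$.

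Let $\mathcal U$ be the event that $\langle X,u_i\rangle\le c\varrho$ for all $i$. On $\mathcal U\cap\{|X|>\varrho\}$ the point $X/|X|$ lies in no cap. So the uncovered measure is at least $\mathbb P(\mathcal U)-e^{-\ell^2/4}$.

*One constraint.* Put $V=\bigl||G|^2-(k-1)\bigr|/\sqrt k$. Since $|X|\ge1$,
$$c-c\varrho/|X|\le(|X|^2-\varrho^2)_+\le\tau^2\sqrt k\,(V+\ell).$$
The chi-square moment generating function gives $\mathbb Ee^{V}\le C$. Hence $\mathbb Ee^{\theta V}\le C^\theta$ for $0\le\theta\le1$. By (3),
$$\mathbb P(\langle X,u_i\rangle>c\varrho)=\mathbb E\,L(c\varrho/|X|)\le L(c)\,\mathbb E\,e^{C\ell^2(V+\ell)/\sqrt k}\le(1+C\eta)L(c).\tag{4}$$

*All constraints.* Put $b_i=\langle B,u_i\rangle$. Given $B$,
$$\langle X,u_i\rangle=b_i+\tau\sqrt{1-b_i^2}\;Y_i,$$
where $Y$ is a centered Gaussian vector with unit variances. Thus $\mathcal U=\{Y_i\le t_i\text{ for all }i\}$, with
$$t_i=\frac{c\varrho-b_i}{\tau\sqrt{1-b_i^2}}.$$
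By (4), the variable $\Lambda=\sum_iQ(t_i)$ has mean at most $(1+C\eta)\lambda$.

Let $\mathcal G$ be the event that $b_i\le c+c\ell^2/(5k)$ for all $i$. By (3), $\mathbb P(\mathcal G^c)\le\lambda e^{-\ell^2/C}$. Since $\varrho=1+(\frac12+o(1))\ell^2/k$, on $\mathcal G$ every $t_i$ is at least $c\ell/4$. Lemma 5 then gives
$$\mathbb P(\mathcal U\mid B)\ge e^{-(1+1/k)\Lambda}\quad\text{on }\mathcal G.$$
By Jensen's inequality,
$$\mathbb P(\mathcal U)\ge\mathbb E\,e^{-(1+1/k)\Lambda}-\mathbb P(\mathcal G^c)\ge e^{-(1+C\eta)\lambda}-\ell e^{-\ell^2/C}.$$
For large $k$ the two error terms sum to at most $1/k$. ∎

## 4. Proof of Theorem 2

Let $\mathcal T=\{\upsilon:|\upsilon-1|\le\ell/\sqrt k\}$ and $c(\upsilon)=\sqrt{1-\delta/\upsilon}$. Then $\mathbb P(\Upsilon\notin\mathcal T)\le1/k$. On $\mathcal T$ we have $a(\upsilon)\le k^{-2}$ and, by (2),
$$L(c(\upsilon))=a(\upsilon)e^{O(\eta)}.\tag{5}$$

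With $v=k/2$, the density of $\log\Upsilon$ is $v^ve^{v(y-e^y)}/\Gamma(v)$. By Stirling's bound it is at most $\sqrt{v/2\pi}$. Hence
$$\log a(\Upsilon)\ \text{ has density at most }\ 1/\sqrt{\pi k}.\tag{6}$$

If $\Upsilon=\upsilon>\delta$, then $|S-y|^2\le k\delta$ holds if and only if $y\ne0$ and
$$\Bigl\langle\frac S{|S|},\frac y{|y|}\Bigr\rangle\ge\frac{k(\upsilon-\delta)+|y|^2}{2\sqrt{k\upsilon}\,|y|}=c(\upsilon)+\frac{\bigl(|y|-\sqrt{k(\upsilon-\delta)}\bigr)^2}{2\sqrt{k\upsilon}\,|y|}.\tag{7}$$

### 4.1 Converse

Fix $M$ reproduction points and $\upsilon\in\mathcal T$. By (7), the source directions covered by any one point lie in a cap with threshold $c(\upsilon)$. Proposition 6 and (5) give a constant $C_1$ with
$$\mathbb P(\text{no point covers }S\mid\Upsilon=\upsilon)\ge\exp\bigl(-e^{C_1\eta}Ma(\upsilon)\bigr)-1/k.\tag{8}$$
By (6), the integral of the right side over $\{\Upsilon\in\mathcal T\}$ is at least
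$$\mathbb P(W>\log M+C_1\eta)-2/k\ \ge\ \mathbb P(W>\log M)-C\ell^3/k.\tag{9}$$
Given $\mathcal J$, a deterministic decoder has at most $M=q^J$ outputs. Averaging (9) over $\mathcal J$ proves the lower bound.

### 4.2 A codebook with growing radii

Put $\upsilon_i=\delta i^{2/k}$. Draw independent codewords $\hat S_1,\hat S_2,\dots$, with $\hat S_i$ uniform on the sphere of radius $\sqrt{k(\upsilon_i-\delta)}$. Let $I$ be the first index with $|S-\hat S_i|^2\le k\delta$, and let $I=\infty$ if there is none.

**Lemma 7.** *For every real $x$, $\ \mathbb P(\log I>x)\le\mathbb P(W>x)+C\ell^3/k$.*

*Proof.* Fix $S$ with $\Upsilon=\upsilon\in\mathcal T$, and put $a=a(\upsilon)$ and $\lambda=e^xa$.

If $1/k\le ia\le k$, then $|\upsilon_i-\upsilon|\le C\ell/k$. For such $i$, the threshold in (7) for $y=\hat S_i$ is $c(\upsilon)+O(\ell^2/k^2)$. By (3) and (5), $\hat S_i$ covers $S$ with probability at least $ae^{-C\eta}$.

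At least $(\min\{\lambda,k\}-2/k)/a$ such indices satisfy $i\le e^x$. Hence
$$\mathbb P(\log I>x\mid S)\le\exp\bigl(-e^{-C\eta}(\min\{\lambda,k\}-2/k)\bigr)\le\exp(-e^{-C\eta}\lambda)+C/k .$$
Averaging gives $\mathbb P(\log I>x)\le\mathbb P(W>x-C\eta)+C/k$. Now apply (6). ∎

### 4.3 Sending the index

**Proposition 8.** *There is a variable $\Delta\ge0$, with $(E,\Delta)$ independent of $(\Upsilon,J)$, such that $\mathbb E\Delta=\kappa$, $\mathbb E\Delta^2\le C$ and*
$$\epsilon^*\le\mathbb P(W+\Delta>hJ)+C\ell^3/k.$$

*Proof.* We give three schemes for sending $I$. The decoder outputs the codeword of the index it decodes, and $I=\infty$ counts as an error.

Let $d_0,d_1,\dots$ be the base-$q$ digits of $I-1$, least significant first. Identify digits with elements of $\mathbb F_q$, sending $0$ to $0$.

*(i) Nested Reed–Solomon codes.* Suppose at most $q$ positions are uncertain. Send the first $n_0$ digits on the $n_0$ positions that are never erased. On the uncertain positions, send the values of the polynomial $\sum_{l\ge0}d_{n_0+l}X^l$ at distinct points of $\mathbb F_q$.

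If $I\le q^J$, this polynomial has degree less than $J-n_0$, so interpolation recovers it. The error is therefore at most $\mathbb P(\log I>hJ)$. By Lemma 7 we can take $\Delta=0$.

*(ii) Random linear codes.* Multiply the digit vector by an $n\times\infty$ matrix with independent uniform entries in $\mathbb F_q$. Decode to the smallest index consistent with the received symbols.

Let $r=\lceil\log_qI\rceil$. A decoding error requires the first $r$ columns, restricted to $\mathcal J$, to be linearly dependent. By the union bound over lines in $\mathbb F_q^r$, this has conditional probability at most $q^{r-J}/(q-1)$.

Let $D\ge0$ be an independent integer variable with $\mathbb P(D>l)=q^{-l}/(q-1)$ for integers $l\ge0$. The error is then at most
$$\mathbb P(r>J-D)=\mathbb P(\log I>hJ-hD).$$
By Lemma 7 we can take $\Delta=hD$. It has mean $hq/(q-1)^2$ and second moment at most $6h^2/(q-1)\le C$.

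*(iii) Independent labels, as in [1].* Give each index an independent uniform word of $\mathcal X^n$, and decode to the smallest consistent index. Let $E'$ be another independent unit exponential.

Given $I=i$ and $J=j$ with $q^j\ge k$, the probability of a decoding error is
$$1-(1-q^{-j})^{i-1}\le1-\exp(-iq^{-j}e^{2/k})=\mathbb P(\log i-\log E'>hj-2/k).$$
By Lemma 7 and (6), the error given $J=j$ is at most $\mathbb P(W-\log E'>hj)+C\ell^3/k$. This bound is trivial if $q^j<k$, because then
$$\mathbb P(W-\log E'>hj)=\mathbb E\frac1{1+q^ja(\Upsilon)}\ge1-\frac2k.$$

The variables $\log E-\log E'$ and $\log(e^E-1)$ have the same tail $1/(1+e^x)$. So we can take $\Delta=\log((e^E-1)/E)$. It lies in $[0,E]$ and has mean $-\mathbb E\log E=\gamma$.

Use (i) when it applies, and otherwise whichever of (ii) and (iii) has the smaller $\mathbb E\Delta$. ∎

Conditioning on $(E,\Delta,J)$ and using (6) gives $\mathbb P(W+\Delta>hJ)\le\epsilon_0+\kappa/\sqrt{\pi k}$. This completes the proof of Theorem 2. ∎

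## 5. Proofs of Theorem 1 and Corollary 3

Erasures are now independent. By choosing the constant in Theorem 1 large, we may assume that $k$ is large and that $\rho=(h^2+\ell^3)/k$ is small.

Let $\Delta$ be either $0$ or the variable of Proposition 8. Put
$$b_k=kR+\tfrac12\log\bigl(2\pi k\delta(1-\delta)\bigr)-\tfrac12-\gamma,\qquad Z=W+\Delta-hJ-(b_k+\mathbb E\Delta-\mu).$$
Let $\beta=T/(6s^3)$ and $H(x)=Q(x)+\beta(x^2-1)\phi(x)$. Since $|T|\le2hs^2$, we have $|\beta|\le h/(3s)$.

**Lemma 9.** $\ \sup_x|\mathbb P(Z>sx)-H(x)|\le Ch^2/k$.

*Proof.* Put $v=k/2$. The variable $Z$ is the sum of the independent variables
$$Z_1=v\log\Upsilon+\tfrac12,\qquad Z_2=\mu-hJ,\qquad Z_3=\log E+\gamma+\Delta-\mathbb E\Delta .$$

We have $\mathbb Ee^{iuZ_1}=e^{iu/2}v^{-iuv}\Gamma(v+iuv)/\Gamma(v)$. By Binet's formula, the remainder in Stirling's approximation to $\log\Gamma(w)$ has derivative $O((\operatorname{Re}w)^{-2})$. Hence
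$$\log\mathbb Ee^{iuZ_1}=v\bigl[(1+iu)\log(1+iu)-iu\bigr]-\tfrac12\bigl[\log(1+iu)-iu\bigr]+O(|u|/k).$$
For $Z_2$, the fourth derivative of $\log(1-p+pe^{iy})$ is $O(p(1-p))$ on $|y|\le1$. The variable $Z_3$ has mean zero and bounded variance.

So for a small constant $c_0$ and $|u|\le c_0/h$, the characteristic function $\varphi$ of $Z$ satisfies
$$\log\varphi(u)=-\frac{s^2u^2}2+\frac{T(iu)^3}6+O\Bigl(h^2s^2u^4+u^2+\frac{|u|}k\Bigr).$$
The moduli of the last two terms sum to at most $s^2u^2/4+1$. Apply the inequality $|e^{x+x'}-1-x|\le(|x'|+|x|^2)e^{|x|+|x'|}$ to these two terms. For $|y|\le c_0s/h$ this gives
$$\bigl|\varphi(y/s)-e^{-y^2/2}(1+\beta(iy)^3)\bigr|\le C\frac{h^2}k\bigl(|y|+y^6\bigr)e^{-y^2/4}.\tag{10}$$

For all $u\neq0$, the product formula for $\Gamma$ gives
$$|\varphi(u)|\le\prod_{l\ge0}\Bigl(1+\frac{v^2u^2}{(v+l)^2}\Bigr)^{-1/2}\le(1+u^2/4)^{-k/4}\le\frac{16}{ku^2}.\tag{11}$$

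The function $e^{-y^2/2}(1+\beta(iy)^3)$ is the Fourier transform of $-H'$. By Fourier inversion, the supremum in the lemma is at most the integral over $\mathbb R$ of the left side of (10) against $dy/(2\pi|y|)$.

By (10), the range $|y|\le c_0s/h$ contributes $O(h^2/k)$. On the remaining range, $\varphi$ contributes $O(h^2/k)$ by (11), and the Gaussian term contributes $O(h^2/s^2)$. ∎

**Proof of Theorem 1.** Put $x_0=z+\beta(z^2-1)$, so that $\mathcal B=\mu-b_k-sx_0$. Then
$$\mathbb P(W+\Delta>hJ)=\mathbb P(Z>sx_0+\mathcal B-\mathbb E\Delta).\tag{12}$$
Taylor's formula gives $H(x_0)=\epsilon+O(\beta^2)$. Also $H'\le-1/C$ on $[z-1,z+1]$.

Let $C_2$ exceed the constants in (9), Lemma 7 and Proposition 8. By Lemma 9, there is $A=A(\delta,\epsilon)$ such that
$$\mathbb P(Z>sx_0+As\rho)<\epsilon-C_2\frac{\ell^3}k,\qquad\mathbb P(Z>sx_0-As\rho)>\epsilon+C_2\frac{\ell^3}k.\tag{13}$$
Here $\rho$ is small enough that $x_0\pm A\rho\in[z-1,z+1]$.

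By (12), (13) and Proposition 8, the condition $\mathcal B\ge\kappa+As\rho$ is sufficient for an $\epsilon$-code. Taking $\Delta=0$ and using Theorem 2, the condition $\mathcal B\ge-As\rho$ is necessary.

It remains to replace $As\rho$ by $r_{k,m}$. If $\mathcal B\ge s+1$, then (a) is trivial, and (b) holds because $\kappa\le1$ and $A\rho\le1$. Otherwise $\mu\le Ck+Cs$. Together with $s^2\le k/2+h\mu$, this gives $s\le C\sqrt{hk}$. Hence $As\rho\le r_{k,m}$. ∎

**Proof of Corollary 3.** By (9) and Lemma 7, the optimal error with $M$ balls is within $C_2\ell^3/k$ of $\mathbb P(W>\log M)$.

Apply (13) with $m=1$, all $p_i=0$ and $\Delta=0$. Then $Z=W-b_k$, $s^2=k/2$ and $T=-k/2$. It follows that
$$\log M^*=b_k+sz-\frac{z^2-1}6+O(\eta),$$
which is the stated expansion. ∎

## 6. Proof of Theorem 4

We show that a code with no penalty would contain $q^2$ words of length $q+2$, any two agreeing in at most one position. No such set exists. In this section constants may depend on all fixed parameters.

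For a given $\upsilon\in\mathcal T$, write $K(u)$ for the cap with center $u$ and threshold $c(\upsilon)$, and $\alpha$ for its measure.

**Lemma 10.** *If $k\to\infty$ and unit vectors $u,u'$ satisfy $\sqrt k\,|u-u'|\to D\in[0,\infty]$, then*
$$\nu\bigl(K(u)\cap K(u')\bigr)/\alpha\ \to\ \omega(D):=2Q\Bigl(\tfrac D2\sqrt{(1-\delta)/\delta}\Bigr).$$

*Proof.* The cases $u'=\pm u$ are trivial. Otherwise write $u'=u\cos\theta+e\sin\theta$, where $e\perp u$ is a unit vector and $0<\theta<\pi$. Let $x=\xi u+\sqrt{1-\xi^2}\,v$ be uniform in $K(u)$, with $v\perp u$.

By the reflection exchanging $u$ and $u'$, the ratio equals
$$2\,\mathbb P\bigl(\langle x,u'\rangle\ge\langle x,u\rangle\bigr)=2\,\mathbb P\Bigl(\langle v,e\rangle\ge\frac{\xi\tan(\theta/2)}{\sqrt{1-\xi^2}}\Bigr).$$
By (3), $\xi\to\sqrt{1-\delta}$ in probability. Also $\sqrt k\langle v,e\rangle$ converges in law to $N(0,1)$, and $\sqrt k\tan(\theta/2)\to D/2$. ∎

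Suppose Theorem 4 fails. By Theorem 1(a), there is then a sequence of deterministic $\epsilon$-codes with $k\to\infty$ and $\mathcal B\to0$. As in Section 5, $s=O(\sqrt k)$. So $\mu=kR+O(\sqrt k)$ and $n$ is of order $k$. By (12) and Lemma 9, $\epsilon_0=\epsilon+o(k^{-1/2})$.

Fix $N\ge q+2$ so large that $\theta_N=\exp(-q^{N-2})$ satisfies
$$(q+2)^2\sqrt{6\theta_N}<q^{-2}.\tag{14}$$

**Step 1: patterns on which the converse is tight.** Let $e_P(\upsilon)$ be the error probability given $\mathcal J=P$ and $\Upsilon=\upsilon$. For $\upsilon\in\mathcal T$ put
$$g_P(\upsilon)=e_P(\upsilon)-\exp\bigl(-e^{C_1\eta}q^{|P|}a(\upsilon)\bigr)+1/k,$$
and put $g_P=0$ off $\mathcal T$. By (8), $g_P\ge0$. By (9), $\mathbb E\,g_{\mathcal J}(\Upsilon)=o(k^{-1/2})$.

Draw $P_0$ from the law of $\mathcal J$ conditioned on $|J-n(1-p)|\le\sqrt n$, an event of probability at least $3/4$. Then draw distinct positions $i_1,\dots,i_N$ uniformly outside $P_0$. For $F\subseteq[N]$ put $P_F=P_0\cup\{i_l:l\in F\}$.

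Given its size, $P_F$ is uniformly distributed. Ratios of consecutive binomial probabilities tend to $1$ uniformly in the relevant range. So, for large $k$, the law of $P_F$ is at most twice the law of $\mathcal J$. We can therefore fix $P_0,i_1,\dots,i_N$ such that
$$\sum_F\mathbb E\,g_{P_F}(\Upsilon)=o(k^{-1/2}).$$

Put $M=q^{|P_0|+2}$, so that $\log M=kR+O(\sqrt k)$. Fix $\zeta>0$. The condition $t:=Ma(\upsilon)\in[\zeta,2\zeta]$ defines an interval of length of order $1/k$, within $O(k^{-1/2})$ of $1$. The probability that $\Upsilon$ lies in it is of order $k^{-1/2}$. So the interval contains an energy $\upsilon$ with
$$e_{P_F}(\upsilon)=\exp(-q^{|F|-2}t)+o(1)\quad\text{for all }F\subseteq[N],\qquad M\alpha=t+o(1).\tag{15}$$

**Step 2: few decoder outputs are close together.** Call the $q^{N-2}M$ elements of $\mathcal X^{P_{[N]}}$ *words*. Let $u_x$ be the direction of the decoder output on receiving the word $x$, chosen arbitrarily if that output is $0$. Call $x$ *$D$-crowded* if $|u_x-u_{x'}|\le D/\sqrt k$ for some other word $x'$.

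Fix $D<\infty$, and let $f$ be the fraction of $D$-crowded words. Take an energy satisfying (15), and put $t'=q^{N-2}t$.

The union of the caps $K(u_x)$ contains the success set for the pattern $P_{[N]}$. So its measure is at least $1-e^{-t'}-o(1)\ge t'-t'^2/2-o(1)$.

On the other hand, a point lying in $l\ge2$ caps is overcounted $l-1\ge l/2$ times in the sum of the cap measures. By Lemma 10, the union therefore has measure at most $t'-\frac12f\,\omega(D)\,t'+o(1)$.

Hence $\limsup f\le2\zeta q^{N-2}/\omega(D)$. Since $\zeta$ is arbitrary, $f\to0$. By diagonalization, there is $D_k\to\infty$ such that only $o(M)$ words are $D_k$-crowded.

**Step 3: each pair of positions selects a nearly optimal set of words.** From now on use an energy satisfying (15) with $t\in[1,2]$. Let $U_x$ be the set of source directions in $K(u_x)$ whose channel input restricts to $x$. These sets are disjoint. By (15), their union has measure at least $1-\theta_N-o(1)$.

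For a set $\mathcal A$ of words, put $w(\mathcal A)=\sum_{x\in\mathcal A}\nu(U_x)$. Proposition 6 gives, uniformly in $\mathcal A$,
$$w(\mathcal A)\le1-e^{-t|\mathcal A|/M}+o(1).\tag{16}$$

Let $|F|=2$. For $y\in\mathcal X^{P_F}$, let $u'_y$ be the direction of the decoder output on receiving $y$. Among the words extending $y$, choose a word $x(y)$ whose direction is nearest to $u'_y$. Let $\mathcal A_F$ be the set of these $M$ words.

Suppose $x\ne x(y)$ extends $y$ and is not $D_k$-crowded. Then
$$2|u_x-u'_y|\ge|u_x-u_{x(y)}|>D_k/\sqrt k .$$
By Lemma 10, $\nu(U_x\cap K(u'_y))=o(\alpha)$, uniformly over such $x$.

On $U_x$, success under the pattern $P_F$ requires membership in $K(u'_y)$. So these words contribute $o(1)$ in total to the success probability. The crowded words contribute at most $o(M)\alpha=o(1)$. By (15),
$$w(\mathcal A_F)\ge1-e^{-t}-\theta_N-o(1).\tag{17}$$

**Step 4: the selected sets nearly coincide.** For two pairs $F,F'$, write $|\mathcal A_F\setminus\mathcal A_{F'}|=\xi M$. The union and intersection of the two sets have sizes $(1+\xi)M$ and $(1-\xi)M$. Since $w$ is additive, (16) gives
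$$w(\mathcal A_F)+w(\mathcal A_{F'})\le2-2e^{-t}\cosh(t\xi)+o(1).$$
With (17), this yields $t^2e^{-t}\xi^2\le2\theta_N+o(1)$. Since $t^2e^{-t}\ge1/e$ on $[1,2]$, we get $\xi\le\sqrt{6\theta_N}$ for large $k$.

**Step 5: contradiction.** Let $\mathcal A$ be the intersection of the sets $\mathcal A_F$ over all pairs $F\subseteq[q+2]$. By Step 4 and (14),
$$|\mathcal A|>(1-q^{-2})M=q^{|P_0|}(q^2-1).$$
So some $q^2$ words of $\mathcal A$ agree on $P_0$. Each $\mathcal A_F$ contains only one extension of each $y$. Hence any two of these words agree in at most one of the positions $i_1,\dots,i_{q+2}$.

We finish with the classical count for orthogonal arrays. Every pair of these positions takes each value in $\mathcal X^2$ exactly once. So a fixed word agrees with exactly $q-1$ others in each position, and these $q+2$ groups are disjoint. This gives $(q+2)(q-1)\le q^2-1$, which is false for $q\ge2$. ∎
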